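\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cO{\mathcal O}\def\cY{\mathcal Y}\def\cV{\mathcal V}\def\cU{\mathcal U}
\def\cP{\mathcal P}\def\cZ{\mathcal Z}\def\sA{\mathscr A}
\def\Fix{\operatorname{Fix}}\def\im{\operatorname{Im}}

\begin{document}
\title[Multiple points of reflection maps]{Multiple points and image of reflection maps in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The image and the double point space of a reflection mapping $\cY^n\to\C^{n+1}$ are known to be given by products indexed by the reflection group. We find equations for these spaces, and for the higher multiple point spaces, for mappings $\cY^n\to\C^p$ of any codimension. The double point cycle is shown to be the sum of its branches in every codimension. For hypersurfaces, the triple point cycle is a sum of explicit branches plus a contribution of the flats of codimension two. For any other multiplicity and codimension, some reflection group forces excess dimension. As an application, we compute numbers of cross-caps and triple points and Milnor numbers from the branches, for all reflection groups.
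\end{abstract}
\maketitle

\section{Introduction}
The multiple point spaces of a finite mapping are hard to compute once its corank exceeds one. Reflection mappings, introduced by Pe\~nafort Sanchis \cite{P}, are a class in which a group does part of the work. They are the restrictions $f\colon\cY^n\to\C^p$ of the orbit map $\omega$ of a complex reflection group $W$ to a submanifold $\cY=\{L=0\}$. Two points have the same image when some $\sigma\in W$ takes one to the other, so the double point space $D^2(f)$ and its projection $D(f)\subseteq\cY$ split, as sets, into branches $D_2^\sigma(f)\cong D_\sigma(f)$.

Borges-Zampiva, Or\'efice-Okamoto, Pe\~nafort Sanchis and Tomazella gave these branches an analytic structure. For $p=n+1$, where $D_\sigma(f)=V(\lambda_\sigma)$, they proved the equalities of complex spaces
\begin{equation}\label{eqOld}
\omega^{-1}(\im f)=V\Big(\prod_{\sigma\in W}\sigma L\Big),\qquad D(f)=V\Big(\prod_{\sigma\neq1}\lambda_\sigma\Big)
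\end{equation}
\cite[Theorems 3.2 and 5.2]{BOPT}. In higher codimension their decompositions are set theoretical, and triple points are not considered. Gama and Silva \cite{GS} described the presentation matrix of $f_*\cO_\cY$ for reflected graphs, again with $p=n+1$. Pe\~nafort Sanchis and Tari \cite[Proposition 3.8]{PT} split the number of triple points into branches for surfaces and the cyclic group of rank one. Double folds were studied in \cite{MN,P14}.

Here we remove both restrictions, on the codimension and on the multiplicity. Section \ref{secImage} gives equations for all the multiple point spaces defined by Fitting ideals, with no hypothesis on $f$. For the image and for $D(f)$ they are
\[
J^{-|W|/2}\det\big(h_j(\sigma u)\big)_{\sigma\in W}
\qquad\text{and}\qquad
J^{1-|W|/2}\det\big(\phi_j(u,\sigma u)\big)_{\sigma\neq1},
\]
where $J$ is the jacobian of $\omega$ and the $h_j$ and $\phi_j$ run over explicit finite sets. This part is elementary, and uses the same diagonalization as \cite{GS}. The determinants cannot be traded for products: for $2\le n\le p-2$, the obvious analogue of the second formula in \eqref{eqOld} fails for every group of order at least three, and that of the first fails for every nontrivial group.

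The main results say what the formula for $D(f)$ becomes at the level of cycles. In any codimension, and whenever $D^2(f)$ has the expected dimension,
\[
[D^2(f)]=\sum_{\sigma\neq1}[D_2^\sigma(f)]
\]
(Theorem \ref{thmDouble}). For $p=n+1$ this is equivalent to the second formula in \eqref{eqOld}. We also decide when $D^2(f)$ is the union of its branches as a complex space, and we measure how they are glued (Theorem \ref{thmGluing}). For $p=n+1$, the gluing formula leads to a decomposition of the source triple point space $S_3(f)$, whenever it has the expected dimension:
\[
[S_3(f)]=\sum_{\{\sigma,\tau\}}[D_{\sigma,\tau}(f)]+\sum_X2\binom{d_X-1}{2}\binom{d'_X-1}{2}[\cY\cap X]
\]
(Theorem \ref{thmTriple}). The $D_{\sigma,\tau}(f)$ have explicit equations, $X$ runs over the flats of codimension two, and $d_X,d'_X$ are the degrees of the subgroup fixing $X$ pointwise. The second sum is invisible for real reflection groups and for the groups in \cite{PT}.

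Thus $k$-fold points, $k\geq2$, are decomposed whenever $(k-2)(p-n)\le1$. Outside this range there are groups which force them to have excess dimension (Proposition \ref{propRange}). Particular groups may behave better, and for those we give the equations but no decomposition. We finish with formulas for the invariants of $\mathcal A$-finite germs with $p=2n$ and $p=2n-1$. By \cite{P}, there are no $\mathcal A$-finite germs of reflection mappings of corank at least two with $p<2n-1$.

\section{Notation and preliminaries}
We keep most of the notation of \cite{BOPT}. Our general references are \cite{LT} for reflection groups, \cite{MNB} for mappings and \cite{BH} for commutative algebra.

\subsection*{Reflection groups}
Let $W$ be a unitary reflection group of order $N$, acting on a space $\cV$ of dimension $p$, with orbit map $\omega\colon\cV\to\C^p$ and arrangement $\sA$. The subspaces $\Fix\sigma$ are the \emph{flats}, and $r_\sigma$ is the codimension of $\Fix\sigma$. Choose a basis of the orthogonal complement of each flat, and let $\ell_\sigma(u)\in\C^{r_\sigma}$ be the coordinates of $\sigma u-u\in(\Fix\sigma)^\perp$. Up to a constant, $J=\det d\omega$ is the product of the $\ell_s$ over all reflections $s$. Each $\sigma J$ is a constant multiple of $J$.

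If $X$ is a flat of codimension two, its pointwise stabilizer $W_X$ is a reflection group of rank two, with degrees $d_X,d_X'$. It has order $d_Xd'_X$ and contains $d_X+d'_X-2$ reflections. The remaining $(d_X-1)(d'_X-1)$ nontrivial elements have fixed space $X$, and we call them \emph{rotations about $X$}.

Fix a homogeneous basis $b_1,\dots,b_N$ of $\C[\cV]$ over $\C[\cV]^W$. The square of $\det(b_j(\sigma u))_{\sigma,j}$ is the discriminant of this extension, which is the norm of the jacobian \cite{SS}. After rescaling $b_1$, we may therefore write
\begin{equation}\label{eqTheta}
\det\big(b_j(\sigma u)\big)_{\sigma,j}=J^{N/2}.
\end{equation}

\subsection*{Reflection mappings and their multiple points}
Let $\cU\subseteq\cV$ be a $W$-invariant open set, and let $L\colon\cU\to\C^c$ have $0$ as a regular value, where $c=p-n\geq1$. Set $\cY=L^{-1}(0)$ and $f=\omega|_\cY\colon\cY\to\omega(\cU)$. Our statements are local on the target, so we take $\cU$ to be a union of small disjoint balls around the points of an orbit. This includes all germs and multi-germs: on a ball which should not meet $\cY$, let $L$ be a nonzero constant.

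For a mapping $G$ on $\cU$, choose a matrix $\alpha_G$ with $G(u')-G(u)=\alpha_G(u,u')\,(u'-u)$. Mond's double point space $D^2(G)$ is defined by $G(u')-G(u)$ and the maximal minors of $\alpha_G$. It does not depend on the choices, and it commutes with unfoldings \cite{M,NP}. Since $(\omega,L)$ is an unfolding of $f$, the ideal of $D^2(f)$ in $\cU\times\cU$ is generated by
\begin{equation}\label{eqD2}
L(u),\quad L(u'),\quad\omega(u')-\omega(u),\quad\text{and the $p\times p$ minors of }\begin{pmatrix}\alpha_\omega\\ \alpha_L\end{pmatrix}.
\end{equation}
Let $\pi\colon D^2(f)\to\cY$ be the first projection. The \emph{target} and \emph{source $k$-fold point spaces} \cite{MP,NPV} are defined by the Fitting ideals
\[
M_k(f)=V\big(F_{k-1}(f_*\cO_\cY)\big),\qquad S_k(f)=V\big(F_{k-2}(\pi_*\cO_{D^2(f)})\big).
\]
In particular, $\im f=M_1(f)$ and $D(f)=S_2(f)$. The \emph{ramification space} $\Sigma(f)$ is defined by the maximal minors of $df$.

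For $\sigma\ne1$, write $L(\sigma u)-L(u)=\alpha^\sigma_L(u)\,\ell_\sigma(u)$, with $\alpha_L^\sigma$ of size $c\times r_\sigma$. The branch $D_\sigma(f)\subseteq\cY$ is defined by $L(\sigma u)$ and, if $r_\sigma\le c$, the maximal minors of $\alpha_L^\sigma$. These minors are redundant away from $\Fix\sigma$. The branch $D_2^\sigma(f)$ is the image of $D_\sigma(f)$ by $u\mapsto(u,\sigma u)$. We also set
\[
C_\sigma(f)=D_\sigma(f)\cap\Fix\sigma\quad\text{if }r_\sigma\le c+1,\qquad C_\sigma(f)=\emptyset\quad\text{otherwise}.
\]

We use the following facts from \cite[Section 4]{BOPT}. As a set, $D^2(f)$ is the union of the $D_2^\sigma(f)$. All components of $D^2(f)$ and of $D_\sigma(f)$ have dimension at least $n-c$, and each of these spaces is Cohen--Macaulay if it has dimension $n-c$. Note also that, over $\cY\setminus\sA$, the complex space $D^2(f)$ is the disjoint union of its branches, because $\omega$ is a Galois covering there.

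\subsection*{Cycles}
For a coherent sheaf $M$ whose support has pure dimension, $[M]$ is the sum of the components of the support, each counted with the generic length of $M$. For a complex space $Z$, we write $[Z]=[\cO_Z]$. The zero sheaf counts as Cohen--Macaulay of any dimension. For coprime functions $g,h$ on a manifold, we write $g\cdot h=[V(g,h)]$. This cycle is additive in each factor.

\begin{lem}\label{lemSpec}
Let $Z_0$ be a submanifold of a manifold $Z$, and let $M_1,\dots,M_q$ be Cohen--Macaulay sheaves on $Z$, of codimension $e$, with $\sum n_i[M_i]=0$. If the support of every $M_i\otimes\cO_{Z_0}$ has codimension at least $e$ in $Z_0$, then $\sum n_i[M_i\otimes\cO_{Z_0}]=0$.
\end{lem}
\begin{proof}
Let $t$ be regular equations of $Z_0$. Localize a local ring of $Z$ at a prime which defines a subvariety of codimension $e$ in $Z_0$, and call the result $R$. Each $M_i$ becomes a Cohen--Macaulay $R$-module with system of parameters $t$. Hence the length of $M_i/tM_i$ is the multiplicity
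\[
e(t;M_i)=\sum_{\operatorname{ht}\mathfrak p=e}\operatorname{length}(M_{i,\mathfrak p})\,e(t;R/\mathfrak p),
\]
which depends linearly on $[M_i]$.
\end{proof}

We also need a standard fact on linkage \cite[Section 2.3]{BH}. If $g$ and $\ell$ are regular sequences of the same length in a local ring, and $g=\beta\ell$ for a square matrix $\beta$, then
\begin{equation}\label{eqLink}
\langle g\rangle:\det\beta=\langle\ell\rangle.
\end{equation}

\subsection*{The quadratic unfolding}
As in \cite{BOPT}, identities are proved first for a good unfolding. A single explicit one serves all our purposes. Let $\cP$ be the space of polynomial mappings $\cV\to\C^c$ of degree at most two. Put $\cZ=\cU\times\cP$ and
\[
F\colon\cZ\to\C^p\times\C^c\times\cP,\qquad F(u,P)=\big(\omega(u),L(u)+P(u),P\big).
\]
This is a reflected graph, hence a reflection mapping, with the same $c$, $\ell_\sigma$ and $J$ as $f$. Near $\cY=\cY\times\{0\}$, it is an unfolding of $f$ with parameters $(L(u)+P(u),P)$. The equations of its branches are those of $f$, with $L(\sigma u)-L(u)$ and $\alpha_L^\sigma$ computed from $L+P$ instead of $L$. All the spaces defined above for $F$ specialize to those of $f$. We denote a subset of $\cV$ and its preimage in $\cZ$ by the same symbol.

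The next lemma is proved in Appendix \ref{secProofs}. Codimensions are taken in $\cZ$.

\begin{lem}[Good Unfolding]\label{lemGood}\
\begin{enumerate}
\item $D^2(F)$ and all $D_\sigma(F)$ are reduced and Cohen--Macaulay, of dimension $\dim\cZ-c$, and have no component lying over $\sA$.
\item For $\sigma\neq\tau$, the intersection $D_\sigma(F)\cap D_\tau(F)$ has codimension at least $c+1$.
\item $\Sigma(F)$ and all $C_\sigma(F)$ are Cohen--Macaulay of codimension $c+1$.
\item The set $\Sigma^2$ where $F$ has corank at least two has codimension at least $c+2$. It contains $\Fix\sigma$ if $r_\sigma\geq c+2$.
\end{enumerate}
\end{lem}

\section{The image and the multiple points of $\cY^n\to\C^p$}\label{secImage}
The equations come from the following remark. Let $A$ be a free module of rank $m$ and let $I\subseteq A$ be a submodule. For $k\le m$, the ideal $F_k(A/I)$ is generated by the determinants of $m$-tuples formed by $m-k$ generators of $I$ and $k$ generators of $A$.

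\begin{thm}\label{thmImage}
For any reflection mapping and $0\le k\le N$, the ideal of $M_{k+1}(f)$ is generated by the holomorphic functions $g$ determined by
\[
g(\omega(u))=J^{-N/2}\det\big(h_j(\sigma u)\big)_{\sigma\in W,\ 1\le j\le N},
\]
where $N-k$ of the $h_j$ are chosen among the products $b_iL_a$, and the other $k$ among the $b_i$.
\end{thm}
\begin{proof}
The sheaf $\omega_*\cO_\cU$ is free with basis $b_1,\dots,b_N$, and $f_*\cO_\cY$ is its quotient by the $b_iL_a$. Write $h_j=\sum_i(m_{ij}\circ\omega)b_i$. Since $\omega$ is invariant, the matrix $(h_j(\sigma u))$ is the product of $(b_i(\sigma u))$ and $(m_{ij}(\omega(u)))$. By \eqref{eqTheta}, $g=\det(m_{ij})$, and the remark applies.
\end{proof}

For $c=1$ and $k=0$, the only choice is $h_j=b_jL$, which gives $\prod_\sigma L(\sigma u)$, as in \eqref{eqOld}.

\begin{ex}
For the fold $(x,y)\mapsto(x,y^2,yq_1,\dots,yq_c)$, with $q_a=q_a(x,y^2)$, we have $L_a=z_a-yq_a$ and the basis is $1,y$. The pairs $(L_a,yL_b)$ and $(L_a,L_b)$ give the equations $Z_aZ_b-Yq_aq_b$ and $Z_aq_b-Z_bq_a$ of the image.
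\end{ex}

Let $\Phi$ be the set of products $b_i(u')\phi(u,u')$, where $\phi$ is an entry of $L(u')$ or one of the minors in \eqref{eqD2}.

\begin{thm}\label{thmSource}
For any reflection mapping and $0\le k\le N-1$, the ideal of $S_{k+2}(f)$ is generated by the restrictions to $\cY$ of the holomorphic functions
\[
J^{1-N/2}\det\big(\phi_j(u,\sigma u)\big)_{\sigma\neq1,\ 1\le j\le N-1},
\]
where $N-1-k$ of the $\phi_j$ are chosen in $\Phi$, and the other $k$ among the $b_i(u')$. The case $k=0$ gives $D(f)$.
\end{thm}
\begin{proof}
Fix $y\in\cY$ and let $\cO=\cO_{\cU,y}$. Let $A$ be the ring of germs along $\{y\}\times Wy$ of the space $\{\omega(u')=\omega(u)\}$. It is a free $\cO$-module with basis $b_i(u')$. By \eqref{eqTheta}, the evaluation $\phi\mapsto(\phi(u,\sigma u))_{\sigma\in W}$ has determinant $J^{N/2}$.

Let $\theta=\det\alpha_\omega$. By Cramer's rule, $\theta\,(u'-u)=0$ in $A$. Hence $A\theta=\cO\theta$ and $\theta(u,\sigma u)=0$ for $\sigma\ne1$, while $\theta(u,u)=J(u)$. Applying \eqref{eqLink} to
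\[
\omega(u')-\omega(y)=\alpha_\omega(y,u')\,(u'-y)
\]
shows that $\theta\neq0$ in $A/\mathfrak m_yA$. So $\theta$ belongs to a basis of $A$, and $\bar A=A/A\theta$ is free of rank $N-1$. In such a basis, expand the determinant of the evaluation along the column of $\theta$. We find that the evaluation $\bar A\to\bigoplus_{\sigma\ne1}\cO$ has determinant $J^{N/2-1}$, up to a unit.

Since $\theta$ is one of the minors in \eqref{eqD2}, the stalk of $\pi_*\cO_{D^2(f)}$ at $y$ is $(\bar A/\cO\Phi)\otimes_\cO\cO_{\cY,y}$. The result follows from the remark above, because Fitting ideals commute with base change.
\end{proof}

\subsection*{The range of the product formulas}
With $I$ the ideal of $\cY$, the formulas \eqref{eqOld} make sense in any codimension:
\[
\text{(i)}\quad\omega^*F_0(f_*\cO_\cY)=\prod_{\sigma\in W}\sigma I,\qquad\qquad
\text{(ii)}\quad I(D(f))=\prod_{\sigma\neq1}I(D_\sigma(f)).
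\]

\begin{prop}\label{propProducts}
Fix $W$ and $n$, with $2\le n\le p-2$. Formula {\rm(i)} holds for all $\cY$ if and only if $W$ is trivial. Formula {\rm(ii)} holds for all $\cY$ if and only if $|W|\le2$.
\end{prop}
\begin{proof}
Both formulas are clear for the trivial group. If $W=\{1,\sigma\}$, then $D^2(F)$ and $D_2^\sigma(F)$ are equal as sets and reduced, by Lemma \ref{lemGood}. Hence $D^2(f)=D_2^\sigma(f)$, and (ii) holds.

Let $y$ lie on exactly one reflecting hyperplane $H$. In local coordinates, $\omega=(x,z^e)$ and $H=\{z=0\}$, with $e=|W_H|\ge2$. For the germ $\cY=\{z=x_1=\dots=x_{c-1}=0\}$, the left side of (i) contains $x_1$, and the right side is $I^e\subseteq\mathfrak m_y^2$.

Assume that $W$ has rank at least two. Take $\rho\notin W_H$ and $\cY=\cY_1\sqcup\rho\cY_2$, where $\cY_1\neq\cY_2$ are germs at $y$ of $n$-dimensional submanifolds of $H$. The ideal $\mathfrak a$ of $\cY_1\cap\cY_2$ in $\cO_{\cY_1,y}$ is nonzero and proper. As $\omega|_H$ is an embedding near $y$, the ideal of $D(f)$ at $y$ is $\mathfrak a$. But so is the ideal of $D_{\rho s}(f)$, for every $s\in W_H$. Hence the right side of (ii) is contained in $\mathfrak a^2\neq\mathfrak a$.

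It remains to consider $W=\Z/d$ of rank one, with $d\geq3$. Take
\[
f(x,y)=(x,y^d,y^2,x_1y,0,\dots,0).
\]
Among the equations of $D^2(f)$ are $y+y'$ and $x_1$. Thus $\pi$ is an embedding, and $x_1\in I(D(f))$. All $d-1$ branches contain the origin, so the right side of (ii) is contained in $\mathfrak m^2$.
\end{proof}

\section{Decomposition of the double point space}

\begin{thm}\label{thmDouble}
For any reflection mapping, $D_2^\sigma(f)$ is a complex subspace of $D^2(f)$. If $D(f)$ has dimension $2n-p$, then
\[
[D^2(f)]=\sum_{\sigma\neq1}[D_2^\sigma(f)].
\]
In this case, the ideal of $D^2(f)$ is the intersection of the ideals of the $D_2^\sigma(f)$ if and only if no two of these branches have a common irreducible component.
\end{thm}
\begin{proof}
By Lemma \ref{lemGood}, $D^2(F)$ and its branches are reduced, and they have no component over $\sA$. Away from $\sA$, the first is the disjoint union of the others. This gives the inclusions and the equality of cycles for $F$. The inclusions pass to $f$ by base change. The equality passes to $f$ by Lemma \ref{lemSpec}, applied to $\cY\times\cU\times\{0\}\subseteq\cU\times\cU\times\cP$.

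As $D^2(f)$ has no embedded components, the ring homomorphism $\cO_{D^2(f)}\to\bigoplus_\sigma\cO_{D_2^\sigma(f)}$ is injective if and only if it is injective at every minimal prime. There both sides have the same length, so injective means bijective. If only one branch contains the corresponding component, the homomorphism is surjective, hence bijective. If several do, it is not bijective, because its source is local and its target is not.
\end{proof}

For $c=1$, the module $\pi_*\cO_{D^2(f)}$ is Cohen--Macaulay of codimension one. Its ideal $F_0$ is then principal, with divisor $\pi_*[D^2(f)]$, and we recover the second formula in \eqref{eqOld}. In any codimension, the theorem allows us to compute from the branches alone:

\begin{cor}
Assume that $D(f)$ has dimension $2n-p$ and that no two branches $D_2^\sigma(f)$ share a component. Then Theorem \ref{thmSource} remains true if $\Phi$ is replaced by the set of all germs $\phi$ such that $\phi(u,\sigma u)|_\cY\in I(D_\sigma(f))$ for all $\sigma\neq1$.
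\end{cor}

\subsection*{How the branches are glued}
The difference between $D^2(f)$ and the disjoint union of its branches is measured by the sheaf
\[
Q(f)=\operatorname{coker}\Big(\pi_*\cO_{D^2(f)}\to\bigoplus_{\sigma\neq1}\cO_{D_\sigma(f)}\Big),
\]
which is supported on $D(f)\cap\sA$. We compute its cycle with the next lemma, also proved in Appendix \ref{secProofs}.

\begin{lem}[Conductor Of The Unfolding]\label{lemCond}
Over $\cZ\setminus\Sigma^2$, the space $D^2(F)$ is locally a complete intersection, and its normalization is the disjoint union of the $D_\sigma(F)$. The ideal $\langle u'-u\rangle$ is locally generated by a nonzerodivisor $\epsilon$, and $\pi$ maps $V(\epsilon)$ isomorphically onto $\Sigma(F)$. The conductor of the normalization is generated on $D_\sigma(F)$ by $J/\epsilon^{r_\sigma}$.
\end{lem}

\begin{thm}\label{thmGluing}
Assume that $D(f)$ has dimension $2n-p$ and has no component contained in $\sA$. Then
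\[
[\Sigma(f)]=\sum_{\sigma\ne1}[C_\sigma(f)],\qquad
2[Q(f)]=\sum_{\sigma\neq1}\Big([D_\sigma(f)\cap V(J)]-r_\sigma[C_\sigma(f)]\Big).
\]
\end{thm}
\begin{proof}
We begin with $F$. The sheaf $Q(F)$ is the cokernel of an injection between Cohen--Macaulay sheaves of codimension $c$, and its support has codimension at least $c+1$. Hence it is Cohen--Macaulay of codimension $c+1$. By Lemma \ref{lemGood}, so are $D_\sigma(F)\cap V(J)$, $C_\sigma(F)$ and $\Sigma(F)$, and their cycles can be computed away from $\Sigma^2$.

There, $\epsilon$ generates the ideal $\langle\ell_\sigma\rangle$ on $D_\sigma(F)$, so it defines $C_\sigma(F)$. This is true also for $r_\sigma\ge c+2$, because then $\Fix\sigma\subseteq\Sigma^2$. The cycle of a Cartier divisor on a reduced space is the sum of the cycles of its restrictions to the components \cite[Lemma 1.7.2]{F}. Applied to $V(\epsilon)$, this is the first formula.

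The local ring $R$ of $D^2(F)$ along a subvariety of codimension one is reduced and Gorenstein of dimension one. Its normalization $\tilde R$ and its conductor $\mathfrak c$ therefore satisfy
\[
\operatorname{length}(\tilde R/\mathfrak c)=2\operatorname{length}(\tilde R/R).
\]
By Lemma \ref{lemCond}, pushing this equality forward by $\pi$ gives the second formula.

All these sheaves restrict on $\cY$ to the corresponding sheaves of $f$; for $Q$ this is right exactness of the tensor product. The restrictions are supported on $D(f)\cap\sA$, which has codimension at least $c+1$ in $\cY$. Lemma \ref{lemSpec} finishes the proof.
\end{proof}

\section{A formula for the triple points in the hypersurface case}
Let $p=n+1$. Then $D_\sigma(f)=V(\lambda_\sigma)$, where
\[
\lambda_\sigma=\frac{L(\sigma u)-L(u)}{\ell_\sigma(u)}\ \text{ if $\sigma$ is a reflection},\qquad
\lambda_\sigma=L(\sigma u)-L(u)\ \text{ otherwise}.
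\]
The intersection of two branches contains points which are not triple points, and the following definition removes them.

\begin{defn}\label{defTriple}
Let $\sigma,\tau$ be different nontrivial elements of $W$, named so that $\sigma$ is a reflection if either of them is. Put $s=\sigma^{-1}\tau$. The subspace $D_{\sigma,\tau}(f)$ of $\cY$ is defined as follows.
\begin{enumerate}
\item[(a)] If $s$ is a reflection, let $a=\ell_\sigma$ when $\sigma$ is a reflection and $\tau$ is not, and let $a=1$ otherwise. Then
\[D_{\sigma,\tau}(f)=V\Big(\lambda_\sigma,\ \frac{\lambda_\tau-a\lambda_\sigma}{\ell_s}\Big).\]
\item[(b)] If $\sigma$, $\tau$ and $s$ are rotations about the same flat, write $(\lambda_\sigma,\lambda_\tau)^t=\beta\,\ell_\sigma$, with $\beta$ of size $2\times2$. Then
\[D_{\sigma,\tau}(f)=V(\lambda_\sigma,\lambda_\tau,\det\beta).\]
\item[(c)] In any other case, $D_{\sigma,\tau}(f)=V(\lambda_\sigma,\lambda_\tau)$.
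\end{enumerate}
\end{defn}

The division in (a) is exact in $\cO_\cU$. If $\tau$ is not a reflection, then $\lambda_\tau-a\lambda_\sigma=L(\tau u)-L(\sigma u)$, which vanishes on $\Fix s$. Now let $\sigma$ and $\tau$ be reflections. Their hyperplanes coincide, since otherwise $\sigma u-u=\tau u-u$ would force both sides to vanish, and $\Fix s$ would have codimension two. On the common hyperplane $\Fix s$, both $\lambda_\sigma$ and $\lambda_\tau$ are the derivative of $L$ along the chosen normal vector. In (b), the ideal does not depend on $\beta$, because a different choice changes $\det\beta$ by an element of $\langle\lambda_\sigma,\lambda_\tau\rangle$.

The next lemma is the description of $F_1$ as a conductor, due to Mond and Pellikaan \cite{MP}. We include a proof which covers multi-germs (compare \cite{NPV}).

\begin{lem}\label{lemF1}
Let $\cO$ be a regular local ring, and let $B$ be a finite $\cO$-algebra which is Cohen--Macaulay of codimension one. Assume that $F_0(B)=\langle\lambda\rangle$, with $\lambda$ reduced. Then $R=\operatorname{coker}(\cO\to B)$ and $\cO/F_1(B)$ are Cohen--Macaulay of codimension two and have the same cycle.
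\end{lem}
\begin{proof}
Put $\bar\cO=\cO/\langle\lambda\rangle$. At every minimal prime of $\bar\cO$ the module $B$ has length one, so $\bar\cO\to B$ is bijective there. Hence $0\to\bar\cO\to B\to R\to0$ is exact, and $R$ is Cohen--Macaulay of codimension two. Dualizing over the Gorenstein ring $\bar\cO$ gives an exact sequence
\[
0\to\operatorname{Hom}(B,\bar\cO)\to\bar\cO\to\operatorname{Ext}^1_{\bar\cO}(R,\bar\cO)\to0,
\]
whose first map is $\varphi\mapsto\varphi(1)$. As $\varphi(b)=(\varphi\circ b)(1)$, its image is the ideal generated by all the values of all the $\varphi$. If $\Lambda$ is a square presentation matrix of $B$, then $\operatorname{Hom}(B,\bar\cO)$ is generated by the rows of the adjugate of $\Lambda$. So this ideal is $F_1(B)\bar\cO$, and $\cO/F_1(B)\cong\operatorname{Ext}^1_{\bar\cO}(R,\bar\cO)$. By duality, the last module is Cohen--Macaulay and has the same cycle as $R$.
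\end{proof}

For a flat $X$ of codimension two, let
\[
m_X=2\binom{d_X-1}{2}\binom{d'_X-1}{2}.
\]

\begin{thm}\label{thmTriple}
Let $f\colon\cY^n\to\C^{n+1}$ be a reflection mapping with $\dim S_3(f)\le n-2$. Then all the spaces below have dimension $n-2$ or are empty, and
\[
[S_3(f)]=\sum_{\{\sigma,\tau\}}[D_{\sigma,\tau}(f)]+\sum_{X\,:\,m_X>0}m_X\,[\cY\cap X].
\]
The first sum runs over the unordered pairs of different nontrivial elements of $W$.
\end{thm}
\begin{proof}
We first prove the formula for $F$, computing the $\lambda_\sigma$ from $L+P$. By Lemma \ref{lemGood}, they are reduced, pairwise coprime and coprime to $J$. With $\lambda=\prod_\sigma\lambda_\sigma$, we have inclusions
\[
\cO_\cZ/\langle\lambda\rangle\subseteq\pi_*\cO_{D^2(F)}\subseteq\bigoplus_{\sigma\ne1}\cO_\cZ/\langle\lambda_\sigma\rangle .
\]
By induction on the number of factors, the quotient of the last term by the first has cycle $\sum_{\{\sigma,\tau\}}\lambda_\sigma\cdot\lambda_\tau$. Lemma \ref{lemF1} shows that $S_3(F)$ is Cohen--Macaulay of codimension two and that
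\begin{equation}\label{eqS3}
[S_3(F)]=\sum_{\{\sigma,\tau\}}\lambda_\sigma\cdot\lambda_\tau-[Q(F)].
\end{equation}

Now apply Theorem \ref{thmGluing}. If $\sigma$ is a reflection, then $[C_\sigma(F)]=\lambda_\sigma\cdot\ell_\sigma$. If $\sigma$ is a rotation about $X$, then $C_\sigma(F)=X$. All other $C_\sigma(F)$ are empty. Moreover, $[D_\sigma(F)\cap V(J)]=\sum_s\lambda_\sigma\cdot\ell_s$, where $s$ runs over the reflections. The terms with $s=\sigma^{-1}$ cancel the $C_\sigma(F)$ of the reflections. Writing $\rho_X$ for the number of rotations about $X$, we get
\begin{equation}\label{eqSum}
2[S_3(F)]=2\sum_{\{\sigma,\tau\}}\lambda_\sigma\cdot\lambda_\tau-\sum_{\sigma\neq1}\sum_{s\neq\sigma^{-1}}\lambda_\sigma\cdot\ell_s+2\sum_X\rho_X[X].
\end{equation}

Each pair of type (a) accounts for two terms of the double sum, indexed by $(\sigma,s)$ and $(\tau,s^{-1})$, and every term arises once in this way. By the definition of $D_{\sigma,\tau}$,
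\[
\lambda_\sigma\cdot\lambda_\tau=[D_{\sigma,\tau}(F)]+\lambda_\sigma\cdot\ell_s,\qquad
\lambda_\tau\cdot\ell_s=\lambda_\sigma\cdot\ell_s+a\cdot\ell_s .
\]
So the pair contributes $2[D_{\sigma,\tau}(F)]-a\cdot\ell_s$ to \eqref{eqSum}. The cycle $a\cdot\ell_s$ is zero unless $\sigma$ is a reflection and $\tau$ is not. In that case $\tau$ is a rotation about $X=\Fix\sigma\cap\Fix s$, and $a\cdot\ell_s=[X]$.

For a pair of type (b), with flat $X$, formula \eqref{eqLink} gives an exact sequence
\[
0\to\cO_X\xrightarrow{\det\beta}\cO_\cZ/\langle\lambda_\sigma,\lambda_\tau\rangle\to\cO_{D_{\sigma,\tau}(F)}\to0,
\]
so the pair contributes $2[D_{\sigma,\tau}(F)]+2[X]$. A pair of type (c) contributes $2[D_{\sigma,\tau}(F)]$.

Fix $X$. Let $A$ be the number of pairs of type (a) formed by a reflection and a rotation about $X$, and let $B$ be the number of pairs of type (b) with flat $X$. Apart from the $D_{\sigma,\tau}(F)$, the coefficient of $[X]$ in \eqref{eqSum} is $2\rho_X+2B-A$. To evaluate it, let $\nu_X$ be the number of reflections in $W_X$. There are $\rho_X\nu_X$ couples $(\tau,s)$ formed by a rotation about $X$ and a reflection in $W_X$. For $A$ of them, $\tau s$ is a reflection. The others correspond to the ordered pairs $(\tau,\tau s)$ of different rotations about $X$ which are not of type (b). Therefore
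\[
\rho_X\nu_X=A+\rho_X(\rho_X-1)-2B,
\]
and the coefficient is
\[
\rho_X(\rho_X+1-\nu_X)=(d_X-1)(d'_X-1)(d_X-2)(d'_X-2)=2m_X.
\]
This proves the formula for $F$.

Each $D_{\sigma,\tau}(F)$ lies in $V(\lambda_\sigma,\lambda_\tau)$, so it has codimension at least two. In cases (a) and (c) it is a complete intersection. In case (b), write $\ell_\sigma=(\ell_1,\ell_2)$. The ideal is then generated by the maximal minors of the $3\times2$ matrix obtained by adding the row $(\ell_2,-\ell_1)$ to $\beta$. Hence all the spaces in the formula are Cohen--Macaulay of codimension two. Since all the coefficients are positive, they are contained in $S_3(F)$ as sets. Their intersections with $\cY$ are then contained in $S_3(f)$, and Lemma \ref{lemSpec} applies.
\end{proof}

\begin{ex}
Let $f(x,y)=(x^3,y^3,x+y+x^2)$, with $W=\Z/3\times\Z/3$, and let $\xi=e^{2\pi i/3}$. The only nonempty $D_{\sigma,\tau}(f)$ belongs to the pair $\{(\xi,\xi),(\xi^2,\xi^2)\}$, of type (b). For this pair $\langle\lambda_\sigma,\lambda_\tau\rangle=\langle x+y,x^2\rangle$, and $D_{\sigma,\tau}(f)$ is a reduced point. The only flat of codimension two meets $\cY$ transversally and has $m_X=2$. So $S_3(f)$ has length $3$, of which the branches account for just $1$.
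\end{ex}

The expected dimension of $M_k(f)$ is $n-(k-1)c$. Theorems \ref{thmDouble} and \ref{thmTriple} cover all the pairs $(k,c)$ with $k\geq2$ and $(k-2)c\le1$. For the remaining pairs, the group alone can force a larger dimension.

\begin{prop}\label{propRange}
Let $(k-2)c\geq2$. Let $W=(\Z/k)^{c+1}$ act on the first $c+1$ coordinates of $\C^p$, with fixed space $X$. Whenever $\cY$ meets $X$, we have $\dim M_k(f)>n-(k-1)c$.
\end{prop}
\begin{proof}
Let $y\in\cY\cap X$. The local ring $(R,\mathfrak m)$ of $\cY\cap(y+X^\perp)$ at $y$ has positive dimension, and the coordinates of $\omega-\omega(y)$ restrict to elements of $\mathfrak m^k$. So the local algebra of $f$ at $y$ surjects onto $R/\mathfrak m^k$, which has length at least $k$. Hence $f(\cY\cap X)\subseteq M_k(f)$, and $\dim M_k(f)\geq n-c-1>n-(k-1)c$.
\end{proof}

\subsection*{The invariants of $\mathcal A$-finite reflection mappings}
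We return to arbitrary codimension, and let $f\colon(\cY^n,y)\to\C^p$ be a singular $\mathcal A$-finite mono-germ. We write $d(f)$, $C(f)$ and $T(f)$ for the numbers of double points, cross-caps and triple points in the image of a stable perturbation, in the dimensions where these are finite. The image Milnor number is $\mu_I(f)$. For a reduced curve with $b$ irreducible components, $\mu=2\delta-b+1$ is the Milnor number of \cite{BG}. Put
\[
j_\sigma=\dim_\C\cO_{D_\sigma(f)}/\langle J\rangle,\qquad\gamma_\sigma=\dim_\C\cO_{C_\sigma(f)}.
\]
Sums over $\sigma$ run over the elements $\sigma\neq1$ with $D_\sigma(f)\neq\emptyset$.

\begin{prop}\label{propInv}\
\begin{enumerate}
\item If $p=2n$, then $d(f)=\frac12\sum_\sigma\dim_\C\cO_{D_\sigma(f)}$.
\item If $p=2n-1$, then the $D_\sigma(f)$ are reduced curves, $j_\sigma$ and $\gamma_\sigma$ are finite, and
\begin{align*}
C(f)&=\sum_\sigma\gamma_\sigma,\\
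\delta(D^2(f))&=\sum_\sigma\Big(\delta(D_\sigma(f))+\frac{j_\sigma-r_\sigma\gamma_\sigma}{2}\Big),\\
\mu(D^2(f))&=1+\sum_\sigma\big(\mu(D_\sigma(f))-1+j_\sigma-r_\sigma\gamma_\sigma\big).
\end{align*}
\item If $(n,p)=(2,3)$, then
\begin{align*}
3T(f)&=\sum_{\{\sigma,\tau\}}\dim_\C\cO_{D_{\sigma,\tau}(f)}+\sum_{m_X>0}m_X\dim_\C\cO_{\cY\cap X}\\
&=\sum_{\{\sigma,\tau\}}D_\sigma(f)\cdot D_\tau(f)-\frac12\sum_\sigma(j_\sigma-r_\sigma\gamma_\sigma),\\
\mu_I(f)&=T(f)+\frac12\sum_\sigma\big(\mu(D_\sigma(f))-1+j_\sigma-(r_\sigma-1)\gamma_\sigma\big).
\end{align*}
\end{enumerate}
\end{prop}
\begin{proof}
By the Mather--Gaffney criterion, $f$ is stable away from $y$. For $p=2n$, the space $D^2(f)$ has dimension zero. Its length is conserved under perturbation, by the Cohen--Macaulay property, so it equals $2d(f)$. Thus (1) follows from Theorem \ref{thmDouble}.

For $p=2n-1$, away from $y$ the mapping is an immersion with transverse double points. So $D^2(f)$ is a Cohen--Macaulay curve which, away from $(y,y)$, is smooth and misses the diagonal. In particular it is reduced. By Theorem \ref{thmDouble}, its branches are reduced and share no components. Suppose that a component of $D_\sigma(f)$ lies on the hyperplane of a reflection $s$. Its generic point satisfies $\sigma su=\sigma u\neq u$. Then $\sigma s\neq1$, and $D_2^\sigma(f)$ shares a component with $D_2^{\sigma s}(f)$, a contradiction. Hence Theorem \ref{thmGluing} applies. The length of the determinantal space $\Sigma(f)$ is conserved, so it equals $C(f)$. Also, $\delta(D^2(f))=\sum_\sigma\delta(D_\sigma(f))+\dim_\C Q(f)$. This proves (2).

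For $(n,p)=(2,3)$, the curve $D(f)$ is reduced \cite{MNP}, so Lemma \ref{lemF1} applies to $f$ and to a stabilization of $f$. Therefore the length of $S_3(f)$ is finite and conserved. For a stable mapping, $S_3$ consists of three reduced points over each triple point. The first expression for $3T(f)$ is then Theorem \ref{thmTriple}. The second follows from Theorem \ref{thmGluing} and \eqref{eqS3}, whose proof is valid for $f$.

Finally, the double point space of a stable perturbation is a smoothing of $D^2(f)$. It has Euler characteristic $1-\mu(D^2(f))$, by \cite{BG}, and it has $C(f)$ points on the diagonal. By inclusion and exclusion, the Euler characteristic of the image is
\[
1+\mu_I(f)=1-\frac{1-\mu(D^2(f))-C(f)}{2}+T(f),
\]
a relation which is well known (see \cite{MNP,MNB}). Substituting (2) gives the last formula.
\end{proof}

\begin{ex}
The dihedral reflected graph
\[
(x,y)\mapsto(x^2+y^2,\ x^2y^2,\ 2x^2+3xy-y^2+2x^3+8x^2y-2xy^2-2y^3)
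\]
is studied in \cite[Section 5]{BOPT}, where it is found that $\sum_\sigma\mu(D_\sigma)=6$ and $\sum_{\{\sigma,\tau\}}D_\sigma\cdot D_\tau=52$. Here $J=xy(x^2-y^2)$, up to a constant, and $\gamma_\sigma=1$ for all seven branches. The four reflections have $j_\sigma=5$, and the three rotations have $j_\sigma=8,12,8$. We obtain
\[
C=7,\qquad T=11,\qquad\mu(D^2)=38,\qquad\mu_I=33.
\]
\end{ex}

\begin{ex}
For pairwise coprime $d_i$, the germ
\[
(x,y,z)\mapsto\big(x^{d_1},y^{d_2},z^{d_3},(x+y+z)^{d_4},(x-y+2z)^{d_5}\big)
\]
is $\mathcal A$-finite \cite{P}. The number of elements with $r_\sigma=i$ is the $i$th elementary symmetric function $e_i$ of $d_1-1,\dots,d_5-1$. The branch $D_\sigma$ is empty for $r_\sigma\le2$, and otherwise it is a line, with $j_\sigma=e_1$. Moreover, $\gamma_\sigma=1$ for $r_\sigma=3$. Hence
\[
C=e_3,\qquad\mu(D^2)=1+(e_1-1)(e_3+e_4+e_5)-3e_3.
\]
\end{ex}

\appendix
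\section{Proofs of the unfolding lemmata \ref{lemGood} and \ref{lemCond}}\label{secProofs}
Write $L_P=L+P$. We take $\alpha^\sigma_{L_P}=\alpha^\sigma_L+\alpha^\sigma_P$, where $\alpha_P^\sigma$ depends linearly on $P$ and, for linear $P$, is the matrix of the restriction of $P$ to $(\Fix\sigma)^\perp$. With this choice, $(\ell_\sigma,\alpha^\sigma_{L_P})$ is a submersion from $\cZ$ to $\C^{r_\sigma}\times\C^{c\times r_\sigma}$.

\subsection*{Proof of the Good Unfolding Lemma \ref{lemGood}}
If $r_\sigma\le c$, then $D_\sigma(F)\cap\Fix\sigma$ is defined by $\ell_\sigma$ and the maximal minors of $\alpha^\sigma_{L_P}$. It is the preimage of a generic determinantal variety by a submersion, hence it is Cohen--Macaulay of codimension $r_\sigma+(c-r_\sigma+1)=c+1$. If $r_\sigma>c$, this intersection is $\Fix\sigma$. This proves (3) for $C_\sigma(F)$.

Away from $\Fix\sigma$, the branch $D_\sigma(F)$ is defined by $L_P(\sigma u)=L_P(u)$. These are $c$ independent affine conditions on $P$, so this part of the branch is an affine bundle over $\cU\setminus\Fix\sigma$. It follows that $D_\sigma(F)$ has codimension $c$, that it is smooth away from $\sA$, and that it meets $\sA$ in codimension at least $c+1$. Being Cohen--Macaulay, it is reduced and has no component in $\sA$. The space $D^2(F)$ has the same properties, since it is the union of its branches as a set, and their disjoint union away from $\sA$. This proves (1). The determinantal space $\Sigma(F)$ lies in $D(F)\cap\sA$, so it has the expected codimension $c+1$, which completes (3).

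For $u\notin\sA$, the points $u,\sigma u,\tau u$ are different, and the elements of $\cP$ take arbitrary values on them. So $D_\sigma(F)\cap D_\tau(F)$ has codimension $2c\geq c+1$ away from $\sA$. Together with (1), this proves (2).

Let $u$ lie on a facet of codimension $r$, whose closure is the flat $X$. Then $\ker d\omega_u=X^\perp$, so $\ker dF$ is the kernel of the restriction of $dL_P(u)$ to $X^\perp$. This restriction ranges over all linear maps as $P$ varies, and it depends on $P$ in an affine way. For $2\le r\le c+2$, the part of $\Sigma^2$ over the facet therefore has codimension $r+2(c-r+2)\geq c+2$. For $r\le1$ it is empty, and for $r\geq c+2$ it is everything over the facet. This proves (4). \qed

\subsection*{Proof of the Conductor Lemma \ref{lemCond}}
The blowup of $\cU\times\cU$ along the diagonal has charts with coordinates $(u,\epsilon,v)$, where $u'=u+\epsilon v$ and one entry of $v$ equals $1$. Kleiman's space $K_2(\omega)$ is defined in it by the $p$ equations
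\[
G=\frac{\omega(u')-\omega(u)}{\epsilon}=0.
\]
By \cite[Theorem 7.6]{P} (see also \cite[Section 4]{BOPT}), it is reduced and locally a complete intersection of dimension $p$. It is the union of the manifolds $K_2^\sigma$, $\sigma\neq1$, where $K_2^\sigma$ is the blowup of the graph of $\sigma$ along $\Fix\sigma$.

We compute its conductor $\mathfrak c$ by adjunction, as in \cite{Pi}. Let $du$ be the volume form of $\cV$. The dualizing sheaf of $K_2(\omega)$ is generated by $du/\det\big(\partial G/\partial(\epsilon,v)\big)$. The change of variables $(\epsilon,v)\mapsto u'$ has jacobian $\pm\epsilon^{p-1}$. Hence, at the points where $G=0$ and $\epsilon\ne0$,
\[
\det\frac{\partial G}{\partial(\epsilon,v)}=\pm\,\epsilon^{-p}J(u')\,\epsilon^{p-1}=\pm\frac{J(u')}{\epsilon}.
\]
On $K_2^\sigma$, the function $J(u')$ is a constant multiple of $J(u)$, so the generator is $\epsilon\,du/J$, up to a constant. The canonical sheaf of the blowup $K_2^\sigma$ is generated by $du/\epsilon^{r_\sigma-1}$. The canonical sheaf of the normalization is $\mathfrak c$ times the dualizing sheaf of $K_2(\omega)$. Therefore $\mathfrak c$ is generated on $K_2^\sigma$ by $J/\epsilon^{r_\sigma}$.

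Now let $K\subseteq K_2(\omega)\times\cP$ be defined by $(L_P(u')-L_P(u))/\epsilon=0$. For linear $P$ we have $(P(u')-P(u))/\epsilon=P(v)$, so these are $c$ independent affine conditions on $P$. Thus $K$ is an affine bundle over $K_2(\omega)$. It is reduced and locally a complete intersection, its normalization is the disjoint union of the preimages $K^\sigma$ of the $K_2^\sigma$, and its conductor is the pullback of $\mathfrak c$.

The blowdown $K\to\cU\times\cU\times\cP$ is proper, and its image is the set $D^2(F)$. Its fibre over $(u,u,P)$ is the projective space $\mathbb P(\ker dF)$, and it is an embedding away from the diagonal. Over $\cZ\setminus\Sigma^2$, all nonempty fibres are reduced points, so it is a closed embedding there. As $K$ and $D^2(F)$ are reduced, it identifies them over $\cZ\setminus\Sigma^2$. It also identifies $K^\sigma$ with $D_2^\sigma(F)$, since both are reduced and are the closure of the same set lying over $\cZ\setminus\sA$.

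Finally, $\epsilon$ generates $\langle u'-u\rangle$ and is a nonzerodivisor on $K$. The subspace $V(\epsilon)\subseteq K$ is defined by $d\omega_u(v)=0$ and $dL_P(u)(v)=0$. Where the corank is at most one, row and column operations reduce this system to an identity block and a single column. The entries of this column generate the ideal of $\Sigma(F)$, so $V(\epsilon)$ projects isomorphically onto $\Sigma(F)$. \qed

\end{document}
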